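\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\oPsi}{\overline\Psi}
\newcommand{\dd}{\,\mathrm d}

\title[Sharp flocking thresholds with time delay]{Sharp flocking thresholds for the hydrodynamic Cucker--Smale model with normalized weights and time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the pressureless Euler system with normalized, time-delayed alignment. Choi and Haskovec gave a sufficient flocking condition involving the delay $\tau$, the maximal speed, and the quantities $d_X(-\tau)$ and $d_V(0)+\int_{-\tau}^0d_V$, where $d_X,d_V$ are the spatial and velocity diameters. For $\psi(x)=(1+|x|^2)^{-\beta}$ with $\beta\ge1$, we prove that all data for which these two quantities are at most $D$ and $W$ flock, for all delays, if and only if
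$\int_0^{W/2}\psi\le\int_{D+W/2}^\infty\psi$.
For $\beta\ge1.1$ and each fixed delay, the worst case is exactly a pair of equal masses. For general influence functions we obtain an improved condition, which is sharp for $\tau=0$. We also give an explicit criterion for global classical Eulerian solutions in every dimension, which does not require flocking.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the large time behavior and the global regularity of the system
\begin{align}
\pa_t\rho_t+\nabla\cdot(\rho_tu_t)&=0,\label{Eul1}\\
\pa_t(\rho_tu_t)+\nabla\cdot(\rho_tu_t\otimes u_t)&=\rho_t\frac{\int_{\R^d}\psi(x-y)\rho_{t-\tau}(y)u_{t-\tau}(y)\dd y}{\int_{\R^d}\psi(x-y)\rho_{t-\tau}(y)\dd y}-\rho_tu_t,\label{Eul2}
\end{align}
posed in $\R^d$, $d\ge1$, with a delay $\tau\ge0$. Subscripts indicate time dependence. The following assumption is in force throughout.

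\begin{assumption}\label{ass}
The influence function is radial, and we write $\psi(x)=\psi(|x|)$. Its profile is positive, nonincreasing and locally Lipschitz, with $\psi(0)=1$.
\end{assumption}

The main example is the function of Cucker and Smale \cite{CS},
\begin{equation}\label{psiCS}
\psi(x)=(1+|x|^2)^{-\beta},\qquad\beta\ge0.
\end{equation}
Data are prescribed for $-\tau\le t\le0$. The density $\rho_0$ has mass one and is positive exactly on a bounded open set $\Om_0$. The characteristic flow $\eta_t$ solves $\pa_t\eta_t=u_t(\eta_t)$ with $\eta_0=\mathrm{id}$, and $\Om_t:=\eta_t(\Om_0)$. As in \cite{CH}, a \emph{classical solution} is one for which the maps $\eta_t:\Om_0\to\Om_t$ are diffeomorphisms and $(\rho,u)$ is $\mc^1$ and satisfies \eqref{Eul1}--\eqref{Eul2} pointwise on the sets $\Om_t$.

Let $d_X(t)$ and $d_V(t)$ be the diameters of the sets of positions and velocities, and let $R_V$ be the maximal speed of the datum. Set
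\begin{equation}\label{DW}
D_0:=d_X(-\tau),\qquad W_0:=d_V(0)+\int_{-\tau}^0d_V(s)\dd s.
\end{equation}
The system was introduced by Choi and Haskovec \cite{CH}. They proved that its Lagrangian solutions flock, and remain smooth, if
\begin{equation}\label{old}
W_0<\int_{D_0+R_V\tau}^\infty\psi(s)\dd s .
\end{equation}
They obtained global Eulerian solutions for small data and, when $d=1$, under a lower bound on $\pa_xu_0$.

The normalization goes back to Motsch and Tadmor \cite{MT11}. For $\tau=0$, condition \eqref{old} is their criterion from \cite{MT14}; see \cite[Section 2.2]{HHKY} for a recent account. Delayed particle and kinetic versions are studied in \cite{CH17,CP}. Haskovec \cite{H} proved flocking for normalized weights with delays of any length when $\psi$ decays slowly. For weights without normalization, results of this type are due to Rodriguez Cartabia \cite{RC} and Continelli \cite{Co}. Recent work treats additional reaction delays \cite{CHP} and unbounded supports \cite{HW}. These works give sufficient conditions. For the classical symmetric model, two agents show that the corresponding condition is sharp \cite{HL}. For the normalized model with integrable $\psi$, we know of no earlier determination of the threshold, even when $\tau=0$.

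Our aim is to replace \eqref{old} by the optimal condition. For \eqref{psiCS} with $\beta\ge1$, the optimal condition on $(D_0,W_0)$ that is valid for all delays turns out to be
\begin{equation}\label{new}
\int_0^{W_0/2}\psi(s)\dd s\le\int_{D_0+W_0/2}^\infty\psi(s)\dd s .
\end{equation}
It does not involve $R_V$. For $\beta=1$ it reads $W_0(W_0+2D_0)\le4$. For $\beta\ge1.1$ we also solve the problem for each fixed delay, by reducing it to two particles. For $\beta\le1/2$ all data flock. In the range $1/2<\beta<1$ we show that \eqref{new} is not the right condition, and we locate the threshold within a factor $1.21$, but we do not determine it exactly.

The proofs start from the fact that normalized weights are contracted according to the \emph{cross ratios} of $\psi$ rather than its minimum. The underlying inequality belongs to the Birkhoff--Hopf theory \cite{B,Ho}; see \cite{CF} for the form used here and \cite{SSR} for the use of this theory in consensus problems. We also use the Lyapunov functional of \cite{CH}, which extends that of \cite{HL}. The new ingredients are a sharp bound on the cross ratios of \eqref{psiCS}, derived from Ptolemy's inequality, and a nonlinear functional that becomes a conserved quantity of the two-particle problem as $\tau\to\infty$.

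Section \ref{sec:main} contains the statements. Lagrangian solutions are constructed in Section \ref{sec:ex}. Section \ref{sec:flock} proves the flocking results and Section \ref{sec:opt} their optimality. Section \ref{sec:Eul} returns to the Eulerian system.

\section{Lagrangian formulation and main results}\label{sec:main}

In terms of $v_t:=u_t\circ\eta_t$, the system becomes
\begin{equation}\label{Lagr}
\pa_t\eta_t=v_t,\qquad\pa_tv_t=U_t(\eta_t)-v_t,\qquad
U_t(z):=\frac{\int_K\psi(z-\eta_{t-\tau}(y))\,v_{t-\tau}(y)\,\rho_0(\mathrm dy)}{\int_K\psi(z-\eta_{t-\tau}(y))\,\rho_0(\mathrm dy)},
\end{equation}
with $K=\overline\Om_0$. It is convenient to allow any compact metric space $K$ of labels and any probability measure $\rho_0$ on $K$, so that particle systems are included. A \emph{datum} consists of $K$, $\rho_0$ and $(\eta,v)\in\mc([-\tau,0]\times K)$ with $\pa_s\eta_s=v_s$. We call it \emph{hydrodynamic} if it comes from an Eulerian datum whose density is transported by its flow. In that case $K=\overline\Om_0$, $\eta_0=\mathrm{id}$ and $v_0=u_0$. We write
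\[
d_X(t):=\operatorname{diam}\eta_t(K),\qquad d_V(t):=\operatorname{diam}v_t(K),\qquad R_V:=\max_{[-\tau,0]\times K}|v|,
\]
and define $D_0,W_0$ by \eqref{DW}. A datum \emph{flocks} if $d_X$ is bounded and $d_V$ decays exponentially.

The first result is elementary. It shows that hypothesis \eqref{old} is not needed for the global regularity in \cite[Theorem 2.3]{CH}; compare \cite[Remark 2.1]{CH} for $\tau>0$.

\begin{theorem}\label{thm:ex}
For every $\tau\ge0$ and every datum, \eqref{Lagr} has a unique solution in $\mc^1([0,\infty);\mc(K))$, and
\begin{equation}\label{maxpr}
|v_t|\le R_V,\qquad d_V(t)\le\max_{[-\tau,0]}d_V\qquad\text{for all }t\ge0.
\end{equation}
If the datum is hydrodynamic, $\psi\in\mc^k(\R^d)$ with $k\ge1$, and $u_0\in\mc^k(\overline\Om_0)$, then the solution belongs to $\mc^1([0,\infty);\mc^k(\overline\Om_0))$. If $\Om_0$ is Lipschitz, the same holds with $H^k(\Om_0)$ in place of $\mc^k(\overline\Om_0)$.
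\end{theorem}

For $s,q,a\ge0$ we define
\[
\Theta(s,q):=\frac{\psi(q)}{\psi(s+q)},\qquad\Lambda_a(s):=\max_{0\le q\le a}\Theta(s,q),\qquad\lambda(s):=\frac{s+\sqrt{s^2+4}}2 .
\]
The second result improves \eqref{old} for every influence function.

\begin{theorem}\label{thm:gen}
Let $\tau\ge0$. A datum flocks if
\begin{equation}\label{gen}
W_0<\int_{D_0}^\infty\frac{2\dd s}{1+\Lambda_{R_V\tau}(s)} .
\end{equation}
Moreover, $d_X\le D_\infty$ and $\int_{-\tau}^\infty d_V\le D_\infty-D_0$, where $D_\infty$ is the upper limit for which the integral in \eqref{gen} equals $W_0$.
\end{theorem}

Since $\Lambda_a(s)\le1/\psi(s+a)$, the integrand is at least $2\psi/(1+\psi)\ge\psi$, evaluated at $s+R_V\tau$. Hence \eqref{old} implies \eqref{gen}.

To discuss optimality we introduce the thresholds.

\begin{definition}
For $D>0$, let $\cW_\tau(D)$ be the supremum of all $W\ge0$ such that, with delay $\tau$, every datum with $D_0\le D$ and $W_0\le W$ flocks. Let $\cW(D):=\inf_{\tau\ge0}\cW_\tau(D)$.
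\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\tau\ge0$.
\begin{itemize}
\item[(i)] If $\psi$ is given by \eqref{psiCS} with $\beta\ge1$, then every datum satisfying \eqref{new} flocks.
\item[(ii)] Let $\psi$ be any influence function, and let $D,W>0$ satisfy
\begin{equation}\label{nec}
\int_0^{W/2}\psi(s)\dd s>\int_{D+\frac{\tau}{1+\tau}\frac W2}^\infty\psi(s)\dd s .
\end{equation}
Then there is a smooth hydrodynamic datum with $D_0\le D$ and $W_0=W$ for which $\liminf_{t\to\infty}d_V(t)>0$. If $\psi$ is given by \eqref{psiCS} and $1+\tau\ge2\beta W$, this datum generates a global classical solution of \eqref{Eul1}--\eqref{Eul2}.
\end{itemize}
Consequently, for \eqref{psiCS} with $\beta\ge1$, the threshold $\cW(D)$ is the unique root $W$ of
\[
\int_0^{W/2}\psi(s)\dd s=\int_{D+W/2}^\infty\psi(s)\dd s .
\]
\end{theorem}

\begin{remark}
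Condition \eqref{old} implies \eqref{new}, even if the term $R_V\tau$ is deleted from it. Indeed, $W_0<\int_{D_0}^\infty\psi$ and $\psi\le1$ give $\int_{D_0+W_0/2}^\infty\psi>W_0/2\ge\int_0^{W_0/2}\psi$. For $\beta=1$, \eqref{old} requires $W_0<\pi/2-\arctan(D_0+R_V\tau)$, whereas $\cW(D_0)=\sqrt{D_0^2+4}-D_0$.
\end{remark}

Next we fix the delay. Let $e$ be a unit vector, and consider two equal masses with positions $\pm X(t)e/2$ and velocities $\pm V(t)e/2$. Then \eqref{Lagr} reduces to
\begin{equation}\label{pair}
X'=V,\qquad V'=-V+\frac{\psi(q)-\psi(p)}{\psi(q)+\psi(p)}\,V(t-\tau),
\end{equation}
where $p=(X(t)+X(t-\tau))/2$ and $q=(X(t)-X(t-\tau))/2$.

\begin{theorem}\label{thm:pair}
Let $\psi$ be given by \eqref{psiCS} with $\beta>1$, and let $D\ge0$ satisfy
\begin{equation}\label{star}
\int_D^\infty\frac{2\psi(s)}{1+\psi(s)}\dd s\le\sqrt{D^2+4}-D .
\end{equation}
This holds for all $D\ge0$ if $\beta\ge1.1$, and for all large $D$ if $\beta>1$. Let $\tau\ge0$, let $\omega\in\mc([-\tau,0])$ be nonnegative, and let $(X,V)$ solve \eqref{pair} with $X(-\tau)=D$ and $X'=V=\omega$ on $[-\tau,0]$. Then all data with $D_0\le D$ and $d_V\le\omega$ on $[-\tau,0]$ flock if and only if $X$ is bounded. In that case they satisfy $d_X\le X$ and $d_V\le V$ for all times.
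\end{theorem}

The next result covers general influence functions and the remaining exponents.

\begin{theorem}\label{thm:rest}
Let $D>0$.
\begin{itemize}
\item[(i)] For every influence function,
\[
\cW_0(D)=\int_D^\infty\frac{2\psi(s)}{1+\psi(s)}\dd s .
\]
For each $\tau\ge0$, we have $\cW_\tau(D)=\infty$ if and only if $\int_0^\infty\psi=\infty$. If the profile of $\psi$ is log-convex, then $\cW(D)=\cW_0(D)$.
\item[(ii)] For \eqref{psiCS} with $\beta>1/2$, we have $\cW_\tau(D)\sim2\int_D^\infty\psi$ as $D\to\infty$, uniformly in $\tau\ge0$.
\item[(iii)] For \eqref{psiCS} with $1/2<\beta<1$,
\[
\frac{2}{1+\sqrt2}\,\cW_0(D)\le\int_D^\infty\frac{2\dd s}{1+\lambda(s)^{2\beta}}\le\cW(D)\le\cW_0(D),
\]
and \eqref{new} does not imply flocking.
\end{itemize}
\end{theorem}

\begin{remark}
Two questions remain open: the exact value of $\cW(D)$ for $1/2<\beta<1$, and whether Theorem \ref{thm:pair} holds without \eqref{star}. Also, the hydrodynamic data that prove optimality are supported on two disjoint balls. We make no claim about the thresholds within the class of connected supports.
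\end{remark}

Finally, we give a criterion for the flow to remain a diffeomorphism.

\begin{theorem}\label{thm:Eul}
Let $d\ge1$, $\tau\ge0$ and $\psi\in\mc^2(\R^d)$. Consider a hydrodynamic datum with $\rho_0\in\mc^1(\Om_0)$ and $u_0\in\mc^2(\overline\Om_0)$. Suppose that $|\nabla\psi(z)|\le L\psi(z)$ for $|z|\le\sup_{t\ge-\tau}d_X(t)+R_V\tau$, and that for some $\mu\in[0,1]$,
\begin{equation}\label{osl}
(u_0(x)-u_0(x'))\cdot(x-x')\ge-\mu|x-x'|^2\qquad\text{for all }x,x'\in\Om_0 .
\end{equation}
Assume one of the conditions
\[
\text{\rm(a)}\quad L\max_{[-\tau,0]}d_V\le2\mu(1-\mu),\qquad\qquad\text{\rm(b)}\quad L\int_{-\tau}^\infty d_V(t)\dd t\le2(1-\mu).
\]
Then \eqref{Eul1}--\eqref{Eul2} has a unique global classical solution.
\end{theorem}

\begin{remark}
For \eqref{psiCS} one may take $L=\beta$, and Theorem \ref{thm:gen} bounds the integral in (b) in terms of the datum. No upper bound on $\nabla u_0$ is imposed, and (a) does not require flocking. Case (a) extends the subcritical part of \cite[Theorem 2.5]{CH} from $d=1$ to all dimensions, with $\frac L2\max d_V$ in place of the larger constant $2LR_V$. The example $\psi\equiv1$, $u_0(x)=-\mu x$ shows that $\mu>1$ cannot be allowed.

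On convex domains, \eqref{osl} is a lower bound on the symmetric part of $\nabla u_0$. Without delay, thresholds for Euler alignment systems were found in \cite{TT,HT}. The use of the symmetric gradient in arbitrary dimension is due to Tadmor \cite{T}, who treats symmetric weights; see also \cite{CCT} for a Lagrangian approach.
\end{remark}

\section{Global Lagrangian solutions -- proof of Theorem \ref{thm:ex}}\label{sec:ex}

We regard \eqref{Lagr} as a delay equation in the Banach space $\mc(K)^2$. On bounded sets, the denominator of $U_t$ is bounded away from zero. The right-hand side is therefore Lipschitz on bounded sets, with constants independent of $K$ and $\rho_0$. Picard iteration gives a unique local solution, which depends continuously on the datum and continues as long as it stays bounded. It satisfies
\begin{equation}\label{Duh}
v_t(x)=e^{-t}v_0(x)+\int_0^te^{s-t}U_s(\eta_s(x))\dd s .
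\end{equation}
All values of $U_s$ lie in the convex hull of $v_{s-\tau}(K)$. Hence both $f(t)=\max_K|v_t|$ and $f(t)=d_V(t)$ satisfy
\[
f(t)\le e^{-t}f(0)+\int_0^te^{s-t}f(s-\tau)\dd s .
\]
Suppose that the maximum $M$ of $f$ on some interval $[-\tau,T]$ exceeds $\max_{[-\tau,0]}f$. It is then attained at some $t>0$, and $M\le e^{-t}f(0)+(1-e^{-t})M<M$, which is absurd. This proves \eqref{maxpr} and global existence.

Now let $\psi\in\mc^k$. The dependence of $U_t(z)$ on $z$ is through $\psi$ only, so $U\in\mc([0,\infty);\mc^k_{\rm loc}(\R^d))$. Moreover, $U$ is bounded. The equation $z''+z'=U_t(z)$ therefore has a global phase flow $\Phi\in\mc^1([0,\infty);\mc^k_{\rm loc}(\R^{2d}))$, and
\[
(\eta_t(x),v_t(x))=\Phi_t(x,u_0(x)).
\]
If $u_0\in\mc^k(\overline\Om_0)$, the map $F\mapsto F(\cdot,u_0(\cdot))$ is bounded and linear from $\mc^k$ of a large ball into $\mc^k(\overline\Om_0)$. If $u_0\in H^k(\Om_0)\cap L^\infty(\Om_0)$ and $\Om_0$ is Lipschitz, it is bounded into $H^k(\Om_0)$ by Moser's composition estimate. The regularity statements follow. \qed

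\section{Large time behavior -- proof of Theorems \ref{thm:gen}, \ref{thm:main}(i) and \ref{thm:pair}}\label{sec:flock}

We begin with the Birkhoff--Hopf type inequality \cite{B,Ho,CF} and include its short proof.

\begin{lemma}\label{lem:Hopf}
Let $P,P'$ be probability measures on $K$ with $P=gP'$, where $g>0$ and $\sup g\le\Lambda^2\inf g$ for some $\Lambda\ge1$. Then, for $v\in\mc(K;\R^d)$,
\[
\Big|\int v\dd P-\int v\dd P'\Big|\le\frac{\Lambda-1}{\Lambda+1}\operatorname{diam}v(K).
\]
\end{lemma}

\begin{proof}
We may assume $\Lambda>1$. Put $a=\inf g$ and $b=\Lambda^2a$, so that $a\le1\le b$. By convexity, $(g-1)_+\le(b-1)(g-a)/(b-a)$. Hence
\[
\theta:=\int(g-1)_+\dd P'\le\frac{(b-1)(1-a)}{b-a}=\frac{\Lambda^2+1-\Lambda^2a-a^{-1}}{\Lambda^2-1}\le\frac{\Lambda-1}{\Lambda+1}.
\]
The measure $P-P'$ is $\theta$ times a difference of two probability measures, which proves the claim.
\end{proof}

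Define the cross ratio
\[
Q(z,z';y,y'):=\frac{\psi(z-y)\,\psi(z'-y')}{\psi(z-y')\,\psi(z'-y)} .
\]
Let $\Lambda:[0,\infty)^2\to[1,\infty)$ be locally Lipschitz. We call $\Lambda$ \emph{admissible} for a solution of \eqref{Lagr} if the following holds: whenever $t,s,q\ge0$ satisfy $d_X(t-\tau)\le s$ and $d_X(t)\le s+2q$, we have
\[
Q(z,z';y,y')\le\Lambda(s,q)^2\qquad\text{for all }z,z'\in\eta_t(K),\ y,y'\in\eta_{t-\tau}(K).
\]
In this situation Lemma \ref{lem:Hopf} yields
\begin{equation}\label{contr}
|U_t(z)-U_t(z')|\le\frac{\Lambda(s,q)-1}{\Lambda(s,q)+1}\,d_V(t-\tau)\qquad\text{for }z,z'\in\eta_t(K).
\end{equation}

Given $D\ge0$ and a nonnegative $\omega\in\mc([-\tau,0])$, we consider the scalar system
\begin{equation}\label{maj}
X'=V,\qquad V'=-V+\frac{\Lambda(Y,q)-1}{\Lambda(Y,q)+1}\,V(t-\tau),\qquad Y:=X(t-\tau),\quad q:=\frac{X-Y}2,
\end{equation}
with $X(-\tau)=D$ and $X'=V=\omega$ on $[-\tau,0]$. It has a unique global solution, which depends continuously on $(D,\omega)$ and satisfies $0\le V\le\max\omega$. The two-particle system \eqref{pair} is the case $\Lambda=\Theta$. We set
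\[
h:=q+\frac V2=\frac12\Big(V(t)+\int_{t-\tau}^tV(s)\dd s\Big),\qquad m:=Y+h .
\]
Since $Y'=V(t-\tau)\ge0$, differentiation gives
\begin{equation}\label{hm}
h'=-\frac{Y'}{1+\Lambda},\qquad m'=\frac{\Lambda\,Y'}{1+\Lambda},\qquad\text{where }\Lambda=\Lambda(Y,q).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $(X,V)$ solve \eqref{maj}.
\begin{itemize}
\item[(i)] If $X$ is bounded, then $V(t)\le(\max\omega)e^{-Ct}$ for some $C>0$. In particular, $h(t)\to0$.
\item[(ii)] Let $\Lambda$ be admissible for a solution of \eqref{Lagr} with $D_0\le D$ and $d_V\le\omega$ on $[-\tau,0]$. Then $d_X\le X$ and $d_V\le V$ for all times.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is Halanay's argument. We have $V'\le-V+\kappa V(t-\tau)$ with a constant $\kappa\in(0,1)$. Choose $C>0$ with $1-C>\kappa e^{C\tau}$. For $M>\max\omega$, the function $Me^{-Ct}$ is a strict supersolution that lies above $V$ on $[-\tau,0]$, so $V$ cannot touch it. Let $M\downarrow\max\omega$.

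(ii) Let $(X_\e,V_\e)$ be the solution with $\omega+\e$ in place of $\omega$. Suppose that $t_0>0$ is the first time at which $d_V=V_\e$. Then $d_X\le X_\e$ on $[-\tau,t_0]$. For $0\le t\le t_0$ we may therefore use \eqref{contr} with $s=X_\e(t-\tau)$ and $s+2q=X_\e(t)$. Comparing \eqref{Duh} with the Duhamel formula for $V_\e$, we find $d_V(t_0)\le V_\e(t_0)-\e e^{-t_0}$, a contradiction. Thus $d_V<V_\e$ and $d_X\le X_\e$ for all times, and we let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Put $a=R_V\tau$. We claim that $\Lambda(s,q):=\Lambda_a(s)$ is admissible. Let $d_X(t-\tau)\le s$, $z\in\eta_t(K)$ and $y,y'\in\eta_{t-\tau}(K)$. The triangle inequality gives $|z-y'|\le s+|z-y|$, and \eqref{maxpr} gives $|z-y'|\le s+a$. With $\theta=\min\{|z-y|,a\}$ we obtain
\[
\frac{\psi(z-y)}{\psi(z-y')}\le\frac{\psi(\theta)}{\psi(s+\theta)}\le\Lambda_a(s).
\]
The other factor of $Q$ obeys the same bound, which proves the claim.

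Take $D=D_0$ and $\omega=d_V$ in \eqref{maj}, so that $2h(0)=W_0$. By \eqref{hm},
\[
2h(t)+\int_{D_0}^{Y(t)}\frac{2\dd s}{1+\Lambda_a(s)}=W_0 .
\]
Since $h\ge0$, we get $X\le D_\infty$. All assertions now follow from Lemma \ref{lem:comp}.
\end{proof}

For the rest of this section $\psi$ is given by \eqref{psiCS} with $\beta>0$. The derivative of $(1+(s+q)^2)/(1+q^2)$ with respect to $q$ has the sign of $s\,(1-q(s+q))$. Moreover, $q(s+q)\le1$ is equivalent to $q\le1/\lambda(s)$. Consequently, for $s>0$,
\begin{equation}\label{uni}
\Theta(s,\cdot)\text{ is strictly increasing on }[0,1/\lambda(s)],\qquad\max_{q\ge0}\Theta(s,q)=\Theta\big(s,1/\lambda(s)\big)=\lambda(s)^{2\beta}.
\end{equation}
The next lemma is the key estimate. It says that for $q\le1/\lambda(s)$, the symmetric collinear configuration has the largest cross ratio.

\begin{lemma}\label{lem:Ptol}
Let $\Lambda_*(s,q):=\Theta\big(s,\min\{q,1/\lambda(s)\}\big)$. If $|y-y'|\le s$ and $|z-z'|\le s+2q$, then $Q(z,z';y,y')\le\Lambda_*(s,q)^2$. In particular, $\Lambda_*$ is admissible for every solution.
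\end{lemma}

\begin{proof}
By \eqref{uni}, $\psi(z-y)/\psi(z-y')\le\Theta(s,|z-y|)\le\lambda(s)^{2\beta}$, and the same holds for the other factor of $Q$. This settles the case $q\ge1/\lambda(s)$.

Let $q<1/\lambda(s)$, so that $q<1$. Write $\langle x\rangle=\sqrt{1+|x|^2}$, $r'=|z-z'|$ and $s'=|y-y'|$. Ptolemy's inequality for the points $(z,1)$, $(z',1)$, $(y,0)$, $(y',0)$ of $\R^{d+1}$ gives
\[
Q^{1/(2\beta)}=\frac{\langle z-y'\rangle\langle z'-y\rangle}{\langle z-y\rangle\langle z'-y'\rangle}\le1+\frac{r's'}{\langle z-y\rangle\langle z'-y'\rangle}.
\]
Put $\theta=\min\{q,|r'-s'|/2\}$. If $\theta=q$, then $r'\le s+2\theta$ by hypothesis. Otherwise $r'\le s'+2\theta$. In both cases $r's'\le s(s+2\theta)$.

Next, $|z-y|+|z'-y'|\ge|r'-s'|\ge2\theta$. If $a,b\ge0$ and $a+b=2\theta$, then $ab\le\theta^2\le1$, so
\[
(1+a^2)(1+b^2)=(1-ab)^2+4\theta^2\ge(1+\theta^2)^2 .
\]
By monotonicity in $a$ and $b$, it follows that $\langle z-y\rangle\langle z'-y'\rangle\ge1+\theta^2$. Therefore
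\[
Q^{1/(2\beta)}\le1+\frac{s(s+2\theta)}{1+\theta^2}=\frac{1+(s+\theta)^2}{1+\theta^2}.
\]
This means $Q\le\Theta(s,\theta)^2$, and $\Theta(s,\theta)\le\Theta(s,q)$ by \eqref{uni}.
\end{proof}

From now on we write $\Psi(r):=\int_0^r\psi$ and $\oPsi(r):=\int_r^\infty\psi$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $(X,V)$ solve \eqref{maj} with $\Lambda=\Lambda_*$, $D=D_0$ and $\omega=d_V$. By Lemmas \ref{lem:comp} and \ref{lem:Ptol}, it suffices to show that $X$ is bounded. We introduce the functional
\[
G(t):=\Psi(h(t))-\oPsi(m(t)).
\]
Assumption \eqref{new} says that $G(0)\le0$, and \eqref{hm} gives
\begin{equation}\label{Gprime}
G'=\frac{\psi(m)}{1+\Lambda_*(Y,q)}\,\big(\Lambda_*(Y,q)-\Theta(Y,h)\big)\,Y' .
\end{equation}

We first show that $G\le0$ implies $hm\le1$. If $m\le1$, this follows from $h\le m$. If $m>1$, the substitution $s=1/\sigma$ and the hypothesis $\beta\ge1$ give
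\[
\Psi(h)\le\oPsi(m)=\int_0^{1/m}\sigma^{2\beta-2}\psi(\sigma)\dd\sigma\le\Psi(1/m),
\]
so $h\le1/m$. Since $hm=h(Y+h)$, we conclude that $q\le h\le1/\lambda(Y)$ whenever $G\le0$. At such times \eqref{uni} and \eqref{Gprime} give $G'\le0$. The inequality is strict if $Y$, $Y'$ and $V=2(h-q)$ are all positive.

If $G(0)<0$, it follows that $G$ stays negative. If $G(0)=0$, we apply this to the history $(1-\e)\omega$ and let $\e\to0$, which gives $G\le0$ for all times. In both cases $G$ is nonpositive and nonincreasing.

Suppose that $X$ is unbounded. Then $V$ is positive at some time $t\ge0$, and it stays positive because $V'\ge-V$. Thus $G'<0$ for all large $t$, and $\lim_{t\to\infty}G(t)<0$. On the other hand, $m\to\infty$ and so $G\ge-\oPsi(m)\to0$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Put
\[
I(s):=\int_s^\infty\frac{\psi}{1+\psi},\qquad E(s):=\frac1{\lambda(s)}-I(s).
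\]
Condition \eqref{star} reads $E(D)\ge0$.

\emph{Step 1: the sign of $E$.} Since $(1/\lambda)'=-1/(1+\lambda^2)$, the derivative $E'$ has the sign of $-F$, where $F(s)=\beta\log(1+s^2)-2\log\lambda(s)$. In turn, $F'$ has the sign of the increasing function $(\beta^2-1)s^4+(4\beta^2-2)s^2-1$. As $F(0)=0$ and $F(\infty)=\infty$, the function $F$ is first negative and then positive. So $E$ first increases and then decreases to zero. It follows that $E(D)>0$ for large $D$, and that $E(D)\ge0$ implies $E\ge0$ on $[D,\infty)$.

To treat $\beta\ge1.1$, it remains to check that $I(0)\le1$. By monotonicity we may take $\beta=1.1$. We use
\[
\frac{\psi}{1+\psi}\le\psi-\frac34\psi^2+\frac14\psi^3,\qquad B(b):=\int_0^\infty\frac{\mathrm ds}{(1+s^2)^b}=\frac{\sqrt\pi\,\Gamma(b-\frac12)}{2\Gamma(b)} .
\]
The values $B(1.1)<1.388$, $B(2.2)>0.730$ and $B(3.3)<0.554$ give $I(0)<0.98$.

\emph{Step 2: the equivalence.} The pair is itself one of the data considered, so boundedness of $X$ is necessary. Conversely, let $X\le M$ with $M>0$. We show that $g:=h-I(Y)$ is nonpositive. By \eqref{hm},
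\[
g'=\Big(\frac1{1+\Theta(Y,0)}-\frac1{1+\Theta(Y,q)}\Big)Y' .
\]
A direct computation shows that $\Theta(Y,q)\ge\Theta(Y,0)$ if $Yq\le2$. At times when $g\le1/M$, Step 1 gives
\[
Yq\le Yh\le YI(Y)+1\le Y/\lambda(Y)+1\le2,
\]
and hence $g'\ge0$. If $g(t_0)>0$ for some $t_0$, then $g\ge\min\{g(t_0),1/M\}>0$ for all later times. This is impossible, because $g\le h\to0$ by Lemma \ref{lem:comp}(i).

Thus $q\le h\le I(Y)\le1/\lambda(Y)$, and so $\Theta(Y,q)=\Lambda_*(Y,q)$ for all times. In other words, the pair solves \eqref{maj} with $\Lambda=\Lambda_*$. Lemmas \ref{lem:comp} and \ref{lem:Ptol} finish the proof.
\end{proof}

\begin{remark}
For $\psi(x)=e^{-|x|^2}$ we have $Q=e^{2(z-z')\cdot(y-y')}$ and $\Theta(s,q)=e^{s(s+2q)}$. Hence $\Theta$ itself is admissible, and it is increasing in $q$. The same proofs show that Theorem \ref{thm:main}(i) holds for the Gaussian, and that the conclusion of Theorem \ref{thm:pair} holds for all $D\ge0$.
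\end{remark}

\section{Optimality -- proof of Theorems \ref{thm:main}(ii) and \ref{thm:rest}}\label{sec:opt}

Here $\psi$ is again a general influence function. We first show that an escaping pair can be replaced by a hydrodynamic datum.

\begin{lemma}\label{lem:smooth}
Let $\int_0^\infty\psi<\infty$. Let $(X,V)$ solve \eqref{pair} with history $\omega\ge0$, and assume that $X(-\tau)=D'>0$ and $\inf_{t\ge0}h>0$. Let $B_\pm$ be the balls of radius $\e<D'/2$ centered at $\pm X(0)e/2$. Consider the datum with $\Om_0=B_+\cup B_-$, any density $\rho_0$ with mass $1/2$ in each ball, and $v_s=\pm\omega(s)e/2$ on $\overline B_\pm$. Then $D_0=D'+2\e$ and $d_V=\omega$ on $[-\tau,0]$. If $\e$ is small enough, then $\liminf_{t\to\infty}d_V(t)>0$.
\end{lemma}

\begin{proof}
Only the last assertion requires proof. By Lemma \ref{lem:comp}(i), $X\to\infty$. Since $q\le h(0)$, we have $\Theta(Y,q)\to\infty$, so the coefficient of $V(t-\tau)$ in \eqref{pair} is eventually at least $1/2$. The Duhamel formula on $[t-\tau,t]$ then gives $V(t)\ge e^{-\tau}h(t-\tau)$. Thus there is $c>0$ such that $V\ge8c$ for all large times.

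Put $b=\psi(1+R_V\tau)$, where $R_V=\frac12\max\omega$. For a large $T$ and $t\ge T$, define
\[
f(t):=\frac{2R_V}{b}\,\psi\big(X(T-\tau)-1+2c(t-T)\big).
\]
Fix $T$ so large that $X(T-\tau)\ge1$, $V\ge8c$ on $[T-\tau,\infty)$, and $\int_T^\infty f\le\min\{c,b/8\}$.

Let $\xi(t)$ be the larger of the diameters of $\eta_t(B_+)$ and $\eta_t(B_-)$, and define $\nu(t)$ in the same way for $v_t$. The pair can be viewed as a solution with the same labels, whose datum differs from ours by at most $\e$. By continuous dependence, for small $\e$ we have on $[T-\tau,T]$
\[
\xi\le\frac14,\qquad\nu\le\frac b{4(1+\tau)},\qquad\pm e\cdot v_t>3c\quad\text{and}\quad\pm e\cdot\eta_t\ge\frac{X(T-\tau)-1}2\quad\text{on }\overline B_\pm .
\]
Let $[T-\tau,T^*)$ be the maximal interval on which $\xi<1$ and $\pm e\cdot v_t>c$ on $\overline B_\pm$. Take $T\le t<T^*$ and $x\in\overline B_\pm$. The distance $|\eta_t(x)-\eta_{t-\tau}(y)|$ is at most $1+R_V\tau$ if $y$ lies in the same ball as $x$. It is at least $X(T-\tau)-1+2c(t-T)$ if $y$ lies in the other ball. Therefore
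\begin{equation}\label{own}
|U_t(\eta_t(x))-U_t^\pm(\eta_t(x))|\le f(t),
\end{equation}
where $U^\pm_t$ is defined as in \eqref{Lagr} with $K$ replaced by $\overline B_\pm$.

The function $g(t)=3c-\int_T^{\max\{t,T\}}f$ is nonincreasing, so $g'+g\le g(t-\tau)-f$ for $t>T$. By \eqref{own} and the Duhamel formula, there is no first time in $(T,T^*)$ at which $\pm e\cdot v_t(x)=g(t)$ for some $x\in\overline B_\pm$. Hence $\pm e\cdot v_t\ge2c$ on $\overline B_\pm$ for $T\le t<T^*$.

Within each ball, the weights lie between $b$ and $1$. Lemma \ref{lem:Hopf} with $\Lambda=1/b$, together with \eqref{own}, gives
\[
\nu(t)\le e^{T-t}\nu(T)+\int_T^te^{s-t}\big[(1-b)\nu(s-\tau)+2f(s)\big]\dd s .
\]
Integrating in time, we obtain
\[
b\int_T^t\nu\le\nu(T)+\int_{T-\tau}^T\nu+2\int_T^\infty f\le\frac b2,
\]
and so $\xi(t)\le\xi(T)+\int_T^t\nu\le3/4$. Both defining inequalities of $T^*$ thus hold with a margin, and $T^*=\infty$. In particular, $d_V\ge4c$ for $t\ge T$.
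\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Condition \eqref{nec} forces $\psi$ to be integrable, and it remains true when $D$ is replaced by a suitable $D'\in(0,D)$. Consider the pair with $X(-\tau)=D'$ and constant history $\omega\equiv W/(1+\tau)$. Then $h(0)=W/2$. Put $\delta=\omega/2$ and
\[
G_\delta:=\Psi(h)-\oPsi(m-\delta).
\]
We have $m(0)-\delta=D'+\frac\tau{1+\tau}\frac W2$, so $G_\delta(0)>0$. Since $m$ is nondecreasing and $V\le\omega$, we also have $0<m-\delta\le Y+q$. Using \eqref{hm} and $q\le h$, we find
\[
G_\delta'=\frac{\Theta(Y,q)\,\psi(m-\delta)-\psi(h)}{1+\Theta(Y,q)}\,Y'\ge\frac{\psi(q)-\psi(h)}{1+\Theta(Y,q)}\,Y'\ge0 .
\]
Hence $h\ge\Psi(h)\ge G_\delta(0)>0$ for all times. Lemma \ref{lem:smooth}, with a smooth density and $2\e\le D-D'$, provides the required datum.

This datum satisfies \eqref{osl} for every $\mu\ge0$, because $u_0$ is constant on each ball and the balls move apart. For \eqref{psiCS} and $1+\tau\ge2\beta W$, condition (a) of Theorem \ref{thm:Eul} holds with $L=\beta$ and $\mu=1/2$. That theorem, which is proved independently in Section \ref{sec:Eul}, gives the global classical solution.

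Finally, let $\beta\ge1$. The function $\Psi(W/2)-\oPsi(D+W/2)$ is strictly increasing in $W$ and in $D$, and has a unique root $W$. By part (i), $\cW_\tau(D)$ is at least this root for every $\tau$. Any larger $W$ satisfies \eqref{nec} for large $\tau$. So $\cW(D)$ equals the root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rest}]
(i) Since $\Lambda_0=1/\psi$, Theorem \ref{thm:gen} gives $\cW_0(D)\ge\int_D^\infty2\psi/(1+\psi)$. Let $W$ exceed this integral. Then $W>\int_{D'}^\infty2\psi/(1+\psi)$ for some $D'\in(0,D)$. For $\tau=0$, the pair starting from $(D',W)$ satisfies
\[
2h(t)=V(t)=W-\int_{D'}^{X(t)}\frac{2\psi}{1+\psi}.
\]
Thus $\inf h>0$, and Lemma \ref{lem:smooth} gives a hydrodynamic datum that does not flock. This proves the formula for $\cW_0(D)$.

If $\int_0^\infty\psi=\infty$, then \eqref{gen} holds for all data. Otherwise, Theorem \ref{thm:main}(ii) shows that
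\begin{equation}\label{upper}
\Psi(\cW_\tau(D)/2)\le\oPsi(D)<\Psi(\infty),
\end{equation}
so $\cW_\tau(D)$ is finite. If $\psi$ is log-convex, then $\Theta(s,q)\le\Theta(s,0)$. Hence $\Lambda_a=1/\psi$ for every $a$, and Theorem \ref{thm:gen} gives $\cW_\tau\ge\cW_0$ for every $\tau$.

(ii) By \eqref{uni} we have $\Lambda_a\le\lambda^{2\beta}$, so Theorem \ref{thm:gen} gives
\begin{equation}\label{lower}
\cW_\tau(D)\ge\int_D^\infty\frac{2\dd s}{1+\lambda(s)^{2\beta}}\qquad\text{for all }\tau\ge0 .
\end{equation}
The right-hand side is asymptotic to $2\oPsi(D)$. The matching upper bound follows from \eqref{upper}, because $\Psi(r)\sim r$ as $r\to0$.

(iii) In view of (i) and \eqref{lower}, only the first inequality of the chain needs proof. Since $\lambda^2\ge1+s^2$, the quotient $(1+\lambda^{2\beta})/(1+(1+s^2)^\beta)$ is nondecreasing in $\beta$. Using $\lambda^2+\lambda^{-2}=2+s^2$, we see that its value at $\beta=1$ is
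\[
\frac{1+\lambda^{-2}}{1+\lambda^{-4}}\le\frac{1+\sqrt2}2 .
\]
This gives the inequality.

For the last assertion, put $r=\oPsi(D)$ and let $D\to\infty$. Then $r\asymp D^{1-2\beta}$, and $\psi(D)=o(r^2)$ because $\beta<1$. Therefore
\[
\Psi(r)-\oPsi(D+r)\le\Psi(r)-r+r\psi(D)=-\frac\beta3r^3+o(r^3)<0
\]
for large $D$. So \eqref{new} holds whenever $D_0\le D$ and $W_0\le2r$. But $2r>\cW_0(D)$, so some of these data do not flock when $\tau=0$.
\end{proof}

\section{Global solutions of the Eulerian system -- proof of Theorem \ref{thm:Eul}}\label{sec:Eul}

Let $(\eta,v)\in\mc^1([0,\infty);\mc^2(\overline\Om_0))$ be the solution from Theorem \ref{thm:ex}. Let $z$ belong to the convex hull of $\eta_t(K)$. Then $|z-\eta_{t-\tau}(y)|\le d_X(t-\tau)+R_V\tau$ for all $y\in K$. For unit vectors $e,e'$, differentiation of the quotient in \eqref{Lagr} gives
\[
e'\cdot\nabla(e\cdot U_t)(z)=\operatorname{Cov}\big(e'\cdot\nabla\log\psi(z-\eta_{t-\tau}),\ e\cdot v_{t-\tau}\big).
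\]
Here the covariance is taken with respect to the probability measure proportional to $\psi(z-\eta_{t-\tau}(y))\rho_0(\mathrm dy)$. The two standard deviations are at most $L$ and $d_V(t-\tau)/2$, respectively. Hence $U_t$ is Lipschitz on the convex hull of $\eta_t(K)$, with constant
\[
a(t):=\frac L2\,d_V(t-\tau).
\]

Fix $x\ne x'$ in $\Om_0$, and put $\zeta=\eta_t(x)-\eta_t(x')$ and $\ell=|\zeta|$. Then $|\zeta''+\zeta'|\le a\ell$. As long as $\ell>0$,
\[
\ell''=\frac{\zeta\cdot\zeta''}\ell+\frac{|\zeta'|^2-(\ell')^2}\ell\ge-\ell'-a\ell .
\]
Thus $w=\ell'/\ell$ satisfies
\[
w'\ge-w(1+w)-a,\qquad w(0)\ge-\mu,
\]
where the initial bound comes from \eqref{osl}. In case (a), the constant $-\mu$ is a subsolution, because $a\le\mu(1-\mu)$ by \eqref{maxpr}. In case (b), the function $-\mu-\int_0^ta$ takes values in $[-1,0]$ and is therefore a subsolution. In both cases $w\ge-1$. So $\ell$ never vanishes, and
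\[
|\eta_t(x)-\eta_t(x')|\ge e^{-t}|x-x'|\qquad\text{for all }t\ge0,\ x,x'\in\Om_0 .
\]

It follows that $\eta_t$ is injective and $\nabla\eta_t$ is invertible, so $\eta_t$ is a $\mc^2$ diffeomorphism from $\Om_0$ onto $\Om_t$. The functions
\[
u_t=v_t\circ\eta_t^{-1},\qquad\rho_t=\frac{\rho_0}{\det\nabla\eta_t}\circ\eta_t^{-1}
\]
are $\mc^1$ in $(t,x)$. A change of variables in \eqref{Lagr} shows that they solve \eqref{Eul1}--\eqref{Eul2}. Conversely, every classical solution yields a solution of \eqref{Lagr}, so uniqueness follows from that for \eqref{Lagr}. \qed

\end{document}
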